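\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Recovery of potentials of bounded variation]{Reconstruction for potentials of bounded variation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tejero proved that Bukhgeim's formula recovers, almost everywhere, a complex-valued potential which is piecewise $W^{2,1}$ and jumps across $C^{2,\alpha}$ curves. We give a short proof based on an explicit $\db$-primitive of the quadratic exponential. It makes no use of the geometry of the jumps, and applies to every bounded potential of bounded variation. We also obtain Tejero's decay rates, assuming only that the curves are~$C^2$.
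\end{abstract}

\maketitle

\section{Introduction}

Consider the equation $\Delta u=Vu$ in a bounded domain $\Omega\subset\R^2=\C$, where the potential $V$ is bounded, complex-valued and vanishes outside $\Omega$. We assume throughout that $0$ is not a Dirichlet eigenvalue. A solution $u\in H^1(\Omega)$ is then determined by its boundary values, and the Dirichlet-to-Neumann map $\Lambda_V$ is given weakly by
\begin{equation}\label{dtn}
\int_{\partial\Omega}v\,\Lambda_V[u]=\int_\Omega Vuv+\nabla u\cdot\nabla v,\qquad v\in H^1(\Omega).
\end{equation}
Boundary values are understood in $H^1(\Omega)/H^1_0(\Omega)$, which is $H^{1/2}(\partial\Omega)$ when $\Omega$ is Lipschitz. The problem, a relative of Calder\'on's \cite{C80}, is to compute $V$ from $\Lambda_V$.

Bukhgeim \cite{B08} introduced for this purpose the solutions
\[
u_{\lambda,x}=e^{i\lambda\psi_x}(1+w_{\lambda,x}),\qquad \psi_x(z)=\tfrac12(z-x)^2,
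\]
whose construction is given in Section~\ref{prelim}. He showed that, for $C^1$ potentials,
\[
R_\lambda(x)=\frac{\lambda}{\pi}\int_{\partial\Omega}e^{i\lambda\ol{\psi_x}}\,(\Lambda_V-\Lambda_0)[u_{\lambda,x}]
\]
tends to $V(x)$ as $\lambda\to\infty$. Uniqueness was later extended to $L^p$ potentials with $p>2$ in \cite{BIY15}, with $p>4/3$ in \cite{BTW20}, and with $p>1$ in \cite{CW26,F26}.

Pointwise convergence of $R_\lambda$ needs more regularity. Astala, Faraco and Rogers \cite{AFR16} proved that it holds almost everywhere for $V\in H^{1/2}$, and that it can fail on a set of positive measure in $H^s$ for each $s<1/2$. Their theorem just misses potentials with jumps. These were treated by Tejero \cite[Theorem 1.1]{T17}, who proved almost everywhere convergence when
\begin{equation}\label{piecewise}
V=\sum_{j=1}^N q_j\chi_{\Omega_j},
\end{equation}
where $q_j\in W^{2,1}(\Omega_j)$ and the $\Omega_j$ are Lipschitz domains bounded by finitely many $C^{2,\alpha}$ arcs, $\alpha>1/2$. He subsequently reached all of $H^s$, $s>0$, but with a different, averaged formula \cite{T19}.

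The proof in \cite{T17} has three parts. The jumps are handled by a geometric study of the degenerate stationary points of the phase along the curves, together with van der Corput's lemma. The contribution from a neighbourhood of $x$ is handled by the convergence theorem of Rogers, Vargas and Vega \cite{RVV06} for the nonelliptic Schr\"odinger equation. The term containing $w_{\lambda,x}$ is handled by the fractional Sobolev estimates of \cite{AFR16} and a fractional Leibniz rule. We will use none of these to prove the following theorem, which contains Tejero's.

\begin{theorem}\label{main}
Suppose that $V$ is bounded and that its distributional gradient on $\R^2$ is a finite measure. Then
\[
\lim_{\lambda\to\infty}R_\lambda(x)=V(x),\qquad\text{a.e. }x\in\Omega.
\]
In particular, this holds for \eqref{piecewise} whenever the $\Omega_j$ are bounded Lipschitz domains and $q_j\in W^{2,1}(\Omega_j)$.
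\end{theorem}

The proof rests on two observations. First, $\lambda e^{i\lambda(\psi_x+\ol{\psi_x})}$ has an explicit smooth $\db$-primitive which is bounded by $6/|z-x|$, uniformly in $\lambda$. Integrating by parts against it constructs the solutions, bounds the remainder, and turns the main term into the Cauchy--Pompeiu formula for $V(x)$ plus an oscillatory integral against $\db V$. Second, this last integral tends to zero by a Riemann--Lebesgue lemma, which follows from differentiating $V$ along the level curves of the phase.

Integrating a kernel once and pairing it with a derivative of the function is the idea of the Dirichlet--Jordan test; see Colzani \cite{Co06} for versions in several variables with decaying kernels. Integration by parts inside the Cauchy transform is Bukhgeim's device. It is usually carried out with a cut-off around the stationary point, as in \cite{Bl11,CW26}, and the primitive takes the place of that cut-off. Transposing a Cauchy transform in the remainder is also standard; see \cite{BIY15,BTW20}. The reduction to an oscillatory integral over the jumps comes from \cite{T17}.

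Theorem~\ref{main} is proved in Sections~\ref{prelim} and~\ref{recovery}. In the last section, which is not needed for it, we prove the decay rates of \cite[Theorem 3.3]{T17}. We do not revisit the stability estimates of that paper. As there, the determination of $u_{\lambda,x}|_{\partial\Omega}$ from $\Lambda_V$ is a separate step. It is provided for Lipschitz $\Omega$ by \cite[Theorem 1.1]{AFR16}, since our potentials lie in $H^s$ for all $s<1/2$.

\section{Preliminaries}\label{prelim}

Fix a closed axis-parallel square $Q\supset\Omega$ and a point $x\in\Omega$. We write $\|\cdot\|_p$ for the norm of $L^p(Q)$, and $C$ for constants that depend only on $Q$ and $\dist(x,\partial Q)$. Set
\[
\phi_x=\psi_x+\ol{\psi_x}=(z_1-x_1)^2-(z_2-x_2)^2,\qquad e_{\pm\lambda}=e^{\pm i\lambda\phi_x}.
\]
If $F$ is bounded and supported in $Q$, and $\nabla F$ is a finite measure, let
\[
N_x(F)=\|F\|_\infty+\int\frac{d|\nabla F|(z)}{|z-x|}.
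\]
By Tonelli's theorem, $N_x(F)<\infty$ for almost every $x$.

The Cauchy transforms $\db^{-1}$ and $\partial^{-1}$ are the convolutions with $1/(\pi z)$ and $1/(\pi\ol z)$. The Cauchy--Pompeiu formula says that $F=\db^{-1}\db F$ when $F$ has compact support. The kernels belong to $L^{3/2}_{\rm loc}$, so for measures $m$ and functions $H$ supported in $Q$, the inequalities of Minkowski and H\"older give
\begin{equation}\label{cauchy}
\|\db^{-1}m\|_{3/2}\le C|m|(Q),\qquad \|\db^{-1}H\|_\infty+\|\nabla\db^{-1}H\|_3\le C\|H\|_3.
\end{equation}
Here the gradient bound is the $L^3$ boundedness of the Beurling transform \cite[Chapter 4]{AIM09}. The same estimates hold for $\partial^{-1}$. Finally, if $D$ is a bounded Lipschitz domain, with outer normal $\mathbf n$ and arclength $\sigma$, then each $q\in W^{1,1}(D)$ has a trace with $\|q\|_{L^1(\partial D)}\le C_D\|q\|_{W^{1,1}(D)}$, and
\begin{equation}\label{green}
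\nabla(q\chi_D)=\chi_D\nabla q-q\,\mathbf n\,d\sigma;
\end{equation}
see \cite[Section 4.3]{EG92}.

\subsection{Quadratic phase integrals}

\begin{lemma}\label{primitive}
For each $\lambda>0$ there is a smooth function $K_\lambda$ on $\C$ such that $\db K_\lambda=\lambda e_\lambda$ and, for every $z\ne x$,
\[
|K_\lambda(z)|\le\frac{6}{|z-x|},\qquad
\lim_{\lambda\to\infty}\Big(K_\lambda(z)-\frac1{z-x}-\frac{e_\lambda(z)}{i(\ol z-\ol x)}\Big)=0.
\]
\end{lemma}

\begin{proof}
Translate so that $x=0$, and put $a=z_1-z_2$ and $b=z_1+z_2$. Then
\[
\phi_x=ab,\qquad (1-i)z=b-ia,\qquad (1-i)\db=\partial_b-i\partial_a.
\]
Define
\[
K_\lambda=(1-i)\lambda b\int_0^1E\,dt,\qquad E=e^{i\lambda tab}\,e^{-\lambda t(1-t)b^2}.
\]
(This is the integral of $\lambda e^{i\lambda(z^2+\zeta^2)/2}\,d\zeta$ along the segment from $iz$ to $\ol z$.) We have
\[
(\partial_b-i\partial_a)(bE)=\big(1+\lambda t(iab+(2t-1)b^2)\big)E=\partial_t(tE),
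\]
and so $\db K_\lambda=\lambda E|_{t=1}=\lambda e_\lambda$.

If $b=0$, then $K_\lambda=0$, $e_\lambda=1$ and $i\ol z=-z$, so the other two claims are trivial. Let $b\neq0$. Substituting $t=\tau/\lambda$ on $[0,\frac12]$ and $t=1-\tau/\lambda$ on $[\frac12,1]$, we find
\[
K_\lambda=k_++e_\lambda k_-,\qquad k_\pm=(1-i)b\int_0^{\lambda/2}e^{\pm i\tau ab-\tau(1-\tau/\lambda)b^2}\,d\tau.
\]
The integrands are dominated by $e^{-\tau b^2/2}$. Hence $k_\pm\to(1-i)/(b\mp ia)$, that is, $k_+\to1/z$ and $k_-\to1/(i\ol z)$. The same domination gives $|bK_\lambda|\le4\sqrt2$. The function $A(t)=e^{-\lambda t(1-t)b^2}$ equals $1$ at both ends of $[0,1]$ and has variation at most $2$, so an integration by parts also gives
\[
|aK_\lambda|=\sqrt2\,\Big|\int_0^1A\,\partial_t\big(e^{i\lambda tab}\big)\,dt\Big|\le4\sqrt2.
\]
As $|z|\le\max\{|a|,|b|\}$ and $4\sqrt2<6$, the bound follows.
\end{proof}

\begin{lemma}\label{decay}
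Let $F$ be supported in $Q$, with $N_x(F)<\infty$. Then
\begin{equation}\label{parts}
\lambda\int e_\lambda F=-\int K_\lambda\,d(\db F),
\end{equation}
and this is at most $6N_x(F)$ in modulus. Moreover, if $G$ is any of the four functions $\db^{-1}[e_{\pm\lambda}F]$, $\partial^{-1}[e_{\pm\lambda}F]$, then
\[
\|G\|_{3/2}\le C\lambda^{-1}N_x(F),\qquad \|G\|_3\le C\lambda^{-1/2}N_x(F).
\]
\end{lemma}

\begin{proof}
We have $\lambda e_\lambda F=\db(K_\lambda F)-K_\lambda\db F$, and by Lemma~\ref{primitive} the measure $K_\lambda\db F$ has total variation at most $6N_x(F)$. Integrating gives the first claim. Applying $\db^{-1}$ instead gives
\[
\lambda\,\db^{-1}[e_\lambda F]=K_\lambda F-\db^{-1}[K_\lambda\db F].
\]
Both terms on the right are bounded in $L^{3/2}(Q)$ by $CN_x(F)$, the first by Lemma~\ref{primitive} and the second by \eqref{cauchy}. Reflection in the horizontal line through $x$ preserves $e_\lambda$ and exchanges $\partial$ with $\db$. Together with complex conjugation, it turns $K_\lambda$ into primitives for the other three cases, with the same bound. Lastly, $\|G\|_\infty\le C\|F\|_\infty$ by \eqref{cauchy}, and $\|G\|_3^2\le\|G\|_{3/2}\|G\|_\infty$.
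\end{proof}

\subsection{Quadratic phase solutions}

The solutions used in \cite{AFR16,T17} are given by the Neumann series
\[
w=w_{\lambda,x}=\sum_{n\ge1}S^n[1],\qquad
S[F]=\tfrac14\,\db^{-1}\big[e_{-\lambda}\,\chi_Q\,\partial^{-1}[e_\lambda VF]\big].
\]
We will sum this same series in $L^3(Q)$.

\begin{lemma}\label{solutions}
For $\lambda>C\|V\|_\infty^2$, the series converges in $L^3(Q)$ and defines a solution $u_{\lambda,x}\in H^1(\Omega)$ of $\Delta u=Vu$. If $N_x(V)<\infty$, then
\begin{equation}\label{remainder}
\Big|R_\lambda(x)-\frac\lambda\pi\int e_\lambda V\Big|\le C\lambda^{-1/2}N_x(V)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in L^3(Q)$ and $G=\partial^{-1}[e_\lambda VF]$. By \eqref{green}, H\"older's inequality and \eqref{cauchy},
\[
N_x(\chi_QG)\le C\big(\|G\|_\infty+\|\nabla G\|_3\big)\le C\|V\|_\infty\|F\|_3.
\]
Lemma~\ref{decay} now yields $\|S[F]\|_3\le C\lambda^{-1/2}\|V\|_\infty\|F\|_3$. In the stated range of $\lambda$ the norm of $S$ is thus at most $1/2$, so the series converges and
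\[
w=S[1+w],\qquad \|w\|_3\le C\lambda^{-1/2}\|V\|_\infty.
\]
By \eqref{cauchy}, $w\in W^{1,3}(Q)$. In $\Omega$, the function $u=e^{i\lambda\psi_x}(1+w)$ satisfies $4\db u=e^{-i\lambda\ol{\psi_x}}\partial^{-1}[e_\lambda V(1+w)]$, and therefore $\Delta u=4\partial\db u=Vu$.

The function $v=e^{i\lambda\ol{\psi_x}}$ is harmonic, so $\int_{\partial\Omega}v\,\Lambda_0[u]=\int_\Omega\nabla u\cdot\nabla v$. Subtracting this from \eqref{dtn} gives Alessandrini's identity \cite{A88},
\[
R_\lambda(x)=\frac\lambda\pi\int e_\lambda V(1+w).
\]
We insert $w=S[1+w]$ and transpose $\db^{-1}$, using Fubini's theorem:
\[
\int e_\lambda Vw=-\frac14\int_Q e_{-\lambda}\;\db^{-1}[e_\lambda V]\;\big(\partial^{-1}[e_\lambda V]+\partial^{-1}[e_\lambda Vw]\big).
\]
By Lemma~\ref{decay}, $\|\db^{-1}[e_\lambda V]\|_{3/2}\le C\lambda^{-1}N_x(V)$. By the same lemma and \eqref{cauchy}, the last factor has $L^3$ norm at most
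\[
C\lambda^{-1/2}N_x(V)+C\|V\|_\infty\|w\|_3\le C\lambda^{-1/2}N_x(V)+C\lambda^{-1/2}\|V\|_\infty^2.
\]
This proves \eqref{remainder} with the additional term $C\lambda^{-1/2}N_x(V)\|V\|_\infty^2$ on the right.

To remove that term, we improve the estimate for $w$. Take $F=1$ in the first display of the proof and transpose once more: since $w=S[1]+S[w]$, it is enough to control $\lambda\int e_\lambda VS[w]$, which we have just bounded by $CN_x(V)\|V\|_\infty\|w\|_3$. For $G=\partial^{-1}[e_\lambda V]$, Lemma~\ref{decay} gives $\|G\|_3\le C\lambda^{-1/2}N_x(V)$, while the product rule gives
\[
\lambda\,\db^{-1}[e_{-\lambda}\chi_QG]=L_\lambda\chi_QG-\db^{-1}[L_\lambda\db(\chi_QG)],
\]
where $L_\lambda$ is the $\db$-primitive of $\lambda e_{-\lambda}$. Thus $\|S[F]\|_{3/2}\le C\lambda^{-1}\|V\|_\infty\|F\|_3$ and $\|w\|_{3/2}\le C\lambda^{-1}\|V\|_\infty$. The kernel of $\partial^{-1}$ is in $L^{3/2}_{\rm loc}$, so Young's inequality gives $\|\partial^{-1}H\|_3\le C\|H\|_{3/2}$. Hence
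\[
\|\partial^{-1}[e_\lambda Vw]\|_3\le C\lambda^{-1}\|V\|_\infty^2\le C\lambda^{-1/2}\|V\|_\infty,
\]
where the last step uses $\lambda>C\|V\|_\infty^2$. With this in place of the cruder bound, H\"older's inequality yields \eqref{remainder}.
\end{proof}

\subsection{Piecewise $W^{2,1}$-potentials}\label{pw}

On a bounded Lipschitz domain in the plane, $W^{2,1}\subset L^\infty$; see \cite[Theorem 4.12]{AF03}. A potential of the form \eqref{piecewise}, with $q_j\in W^{2,1}(\Omega_j)$, is therefore bounded, and by \eqref{green} its gradient is a finite measure. So the second assertion of Theorem~\ref{main} follows from the first.

\section{Recovery}\label{recovery}

From now on $\nabla V$ is a finite measure. We write $\nabla V=\nu\mu$, where $\mu=|\nabla V|$ and $\nu=(\nu_1,\nu_2)$ is a Borel function with values in the unit sphere of $\C^2$. The next lemma replaces the analysis of stationary points on the jumps.

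\begin{lemma}\label{RL}
For almost every $x\in\Omega$,
\[
\lim_{\lambda\to\infty}\int e^{i\lambda\phi_x}f\,d\mu=0\qquad\text{for all }f\in L^1(\mu).
\]
\end{lemma}

\begin{proof}
The vector field $X=(z_2-x_2)\partial_{z_1}+(z_1-x_1)\partial_{z_2}$ is divergence free and satisfies $X\phi_x=0$. We have $XV=m_x\mu$, where
\[
m_x(z)=(z_2-x_2)\,\nu_1(z)+(z_1-x_1)\,\nu_2(z).
\]
For each $z$ this is a nonconstant affine function of $x$, so its zeros lie on a line. By Fubini's theorem, almost every $x$ has the property that $m_x\ne0$ $\mu$-almost everywhere. Fix such an $x$ with $N_x(V)<\infty$.

If $g\in C_c^\infty(\R^2)$, then $N_x(V\,Xg)<\infty$, and Lemma~\ref{decay} gives
\[
\int e_\lambda\,g\,m_x\,d\mu=-\int V\,X(e_\lambda g)=-\int e_\lambda V\,Xg=O(\lambda^{-1}).
\]
Given $f\in L^1(\mu)$, we can approximate $f/m_x$ in $L^1(|m_x|\mu)$ by such functions $g$, and then $gm_x$ approximates $f$ in $L^1(\mu)$. As $|e_\lambda|=1$, the lemma follows.
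\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N_x(V)<\infty$. By \eqref{remainder} and \eqref{parts},
\[
R_\lambda(x)=-\frac1\pi\int K_\lambda\,d(\db V)+o(1).
\]
Since $1/|z-x|$ is $\mu$-integrable, Lemma~\ref{primitive} and dominated convergence give
\begin{equation}\label{expansion}
R_\lambda(x)=\frac1\pi\int\frac{d(\db V)(z)}{x-z}+\frac i\pi\int\frac{e_\lambda(z)\,d(\db V)(z)}{\ol z-\ol x}+o(1).
\end{equation}
For almost every $x$, the first term equals $V(x)$ by the Cauchy--Pompeiu formula, and the second tends to zero by Lemma~\ref{RL}, applied to the function $f=(\nu_1+i\nu_2)/(\ol z-\ol x)$.
\end{proof}

\begin{remark}
The expansion \eqref{expansion} holds at every point where $N_x(V)<\infty$. If $V$ jumps across a segment contained in a line of slope $\pm1$ through $x$, then $e_\lambda=1$ on that segment and the second term need not decay. This accounts for the example in \cite[Section 3]{T17}, where the formula fails at points distant from the jumps.
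\end{remark}

\section{Decay rates}

We now suppose that each $\partial\Omega_j$ in \eqref{piecewise} is a finite union of compact regular $C^2$ arcs that meet only at their endpoints. The stationary points on such an arc are controlled by Sard's theorem \cite{S42}: the critical values of a $C^1$ map from $\R^2$ to $\R^2$ form a null set. The argument is the classical one for focal points \cite[\S6]{M63}, with the distance squared replaced by $\phi_x$.

\begin{lemma}\label{arc}
Let $I$ be a compact interval and let $\gamma:I\to\R^2$ be $C^2$, with $\gamma'\neq0$. There is a closed null set $\mathcal N_\gamma$ such that, for $x\notin\mathcal N_\gamma$,
\[
\Big|\int_I e^{i\lambda\phi_x(\gamma(t))}h(t)\,dt\Big|\le C(x,\gamma)\,\lambda^{-1/2}\|h\|_{W^{1,1}(I)},\qquad\lambda\ge1.
\]
\end{lemma}

\begin{proof}
Write $g=\phi_x\circ\gamma$, and let $\mathcal N_\gamma$ be the set of $x$ for which $g'$ and $g''$ have a common zero. It is closed because $I$ is compact. Extend $\gamma$ to a $C^2$ map on $\R$ and put $\Phi(t,\rho)=\gamma(t)+\rho\,(\gamma_2'(t),\gamma_1'(t))$. For $t\in I$, we have $g'(t)=0$ if and only if $x=\Phi(t,\rho)$ for some $\rho$, and in that case
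\[
\tfrac12g''(t)=(\gamma_1')^2-(\gamma_2')^2+\rho\,(\gamma_1'\gamma_2''-\gamma_2'\gamma_1'')=\det D\Phi(t,\rho).
\]
Thus $\mathcal N_\gamma$ consists of critical values of $\Phi$, and so is null.

For $x\notin\mathcal N_\gamma$ the zeros of $g'$ are simple, and hence finite in number. It follows that $\beta=1/(1+\lambda (g')^2)$ satisfies $\int_I\beta\le C(x,\gamma)\lambda^{-1/2}$. Now
\[
e^{i\lambda g}=\beta e^{i\lambda g}-i\beta g'\,(e^{i\lambda g})',\qquad |\beta g'|\le\lambda^{-1/2},\qquad |(\beta g')'|\le|g''|\beta.
\]
We multiply the identity by $h$, integrate its last term by parts, and use that $W^{1,1}(I)\subset L^\infty(I)$.
\end{proof}

Let $2<s<3$. About $W^{s,1}(\R^2)$ we need only that
\begin{equation}\label{Ws}
\|q\|_{W^{2,1}}+\sup_\xi\,(1+|\xi|)^s|\widehat q(\xi)|\le C_s\|q\|_{W^{s,1}}.
\end{equation}
This is immediate if the space is defined by Fourier multipliers. For the Slobodeckij definition, it follows by applying $|e^{iy\cdot\xi}-1||\widehat f(\xi)|\le\|f(\cdot+y)-f\|_{L^1}$ to the second derivatives of $q$ and integrating against $|y|^{-s}dy$.

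\begin{theorem}\label{rate}
Let $2<s<3$, and let the $\Omega_j$ be bounded Lipschitz domains with boundaries as above. There is a closed null set $\mathcal N$, depending only on these domains, with the following property. If $V$ is given by \eqref{piecewise} and $M=\sum_j\|q_j\|_{W^{s,1}(\R^2)}<\infty$, then
\[
|R_\lambda(x)-V(x)|\le C_x\,\lambda^{1-s/2}(M+M^2),\qquad x\in\Omega\setminus\mathcal N,
\]
for all $\lambda>1+C\|V\|_\infty^2$. The constant $C_x$ depends only on $x$, $s$, $Q$ and the~$\Omega_j$.
\end{theorem}

In \cite[Theorem 3.3]{T17} the bound is written with a norm $\|V\|_{D^{s,r}}$, where $0<s-2<2r<1$. This is the infimum of $\sum_j\|q_j\|_{W^{s,1}}(1+\|\chi_{\Omega_j}\|_{H^r})$ over the decompositions of $V$. Any decomposition within a factor $2$ of the infimum has $M\le2\|V\|_{D^{s,r}}$, so that bound follows from ours.

\begin{proof}
Let $\mathcal N$ be the union of $\Gamma=\bigcup_j\partial\Omega_j$ and of the sets $\mathcal N_\gamma$ associated with its arcs, and fix $x\in\Omega\setminus\mathcal N$. Integration by parts in polar coordinates gives Hardy's inequality $\int|f|/|z-x|\le\int|\nabla f|$. Applying it to $\nabla q_j$, and using \eqref{green} and $\dist(x,\Gamma)>0$, we get $N_x(V)\le C_xM$. Since $s<3$, the remainder in \eqref{remainder} is admissible, and it remains to estimate $\frac\lambda\pi\int e_\lambda V-V(x)$. Following \cite{T17}, we take a smooth function $\eta$ which equals $1$ near $x$ and is supported in a disc that avoids $\Gamma$, and we split $V=\eta V+(1-\eta)V$.

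For $f=\eta V$ we argue as in \cite[Lemma 4.2]{AFR16}. This function is a sum of some of the $\eta q_j$, and $\widehat\eta$ decays rapidly, so $|\widehat f(\xi)|\le C_xM(1+|\xi|)^{-s}$ by \eqref{Ws}. The Fourier transform of $\frac\lambda\pi e^{i\lambda\phi_0}$ is $e^{-i\phi_0/(4\lambda)}$. Hence
\[
\Big|\frac\lambda\pi\int e_\lambda f-V(x)\Big|\le C_xM\int\min\Big\{1,\frac{|\xi|^2}{\lambda}\Big\}\frac{d\xi}{|\xi|^s}\le C_xM\lambda^{1-s/2}.
\]

Next let $p\in W^{1,1}(\Omega_j)$ vanish on a fixed disc about $x$, and put $\tilde p=p/(\ol z-\ol x)$. Since $\db e_\lambda=i\lambda(\ol z-\ol x)e_\lambda$, formula \eqref{green} gives
\begin{equation}\label{far}
\lambda\int_{\Omega_j}e_\lambda p=-\frac12\oint_{\partial\Omega_j}e_\lambda\tilde p\,dz+i\int_{\Omega_j}e_\lambda\,\db\tilde p.
\end{equation}
In particular $|\int_{\Omega_j}e_\lambda p|\le C_x\lambda^{-1}\|p\|_{W^{1,1}(\Omega_j)}$. Now take $p=(1-\eta)q_j$, for which $\|\tilde p\|_{W^{2,1}(\Omega_j)}\le C_xM$. The bound just obtained, applied to $\db\tilde p$, shows that the last integral in \eqref{far} is at most $C_xM\lambda^{-1}$. The boundary integral is a finite sum of integrals as in Lemma~\ref{arc}, with $h=(\tilde p\circ\gamma)\gamma'$. The trace inequality for $\tilde p$ and $\nabla\tilde p$ gives $\|h\|_{W^{1,1}}\le C_xM$, so these integrals contribute at most $C_xM\lambda^{-1/2}$. Summing over $j$ finishes the proof.
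\end{proof}

\end{document}
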